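\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Md}{\mathsf{Md}}
\newcommand{\sg}{\mathsf{s}}
\newcommand{\rel}{\mathsf{rel}}
\newcommand{\Pos}{\mathit{Pos}}
\newcommand{\Inf}{\mathit{Inf}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\step}[1]{\par\medskip\noindent\emph{--- #1:}\par\noindent}

\title[Finitely generated fields as initial algebras]{Finitely generated fields as initial algebras, \\ without hidden functions}
\author{Claude}
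\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every finitely generated field, with inversion made total by $0^{-1}=0$, is the initial algebra of a finite set of equations in its own signature. No hidden sorts or functions are needed. For the rational function field $\QQ(X)$ this answers a question of Bergstra and Tucker.

One equation suffices on top of the axioms of meadows. It can be chosen in one variable exactly when the field is finite or global.

We also determine when the order of a finitely generated field of real numbers can be specified in this way. This is possible if and only if the generators are computable reals. In particular, the ordered field $\QQ(\pi)$ has a finite equational specification.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We show that finitely many equations suffice to define any finitely generated field as an initial algebra, using nothing but the field operations and names for the generators.

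More precisely, we put $0^{-1}=0$, so that all field operations are total. A set of equations \emph{specifies} a field if its consequences between closed terms are exactly the closed equations that hold in that field. Bergstra and Tucker \cite{BT07} found a finite specification of $\QQ$. For $\QQ(X)$ the known specification, due to Bergstra \cite{Ber06}, relies on a \emph{hidden function}, namely the degree. This line of work \cite{BT07,BT06,Ber06} raised the question whether such auxiliary operations can be avoided.

Our first theorem says that they can, for every finitely generated field. For $\QQ(X)$ it is enough to add to the standard axioms of \emph{meadows} the equation
\begin{equation}\label{eq:qx}
 w\cdot w^{-1}=1 \enspace, \qquad\text{where } w := 6\,(y_1^2+y_2^2-3y_3^2-3y_4^2-X) \enspace .
\end{equation}
Our second theorem concerns finitely generated subfields of $\RR$, with their order given by the sign function. Here computability of the generators is an obvious necessary condition for a finite specification to exist. We prove that it is sufficient.

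\subsection{Summary}

Both theorems rest on a description of the initial algebra in terms of the other models of the equations. Call a field \emph{marked} if it comes with a tuple of generators. A marked field has a finite specification if and only if some universal sentence is true in it and false in every other marked field (Prop.~\ref{prop:criterion}). It remains to find these sentences.

\subsubsection{Fields}

Once the algebraic relations between the generators of $K$ are imposed, the competitors of $K$ are its proper specializations. We need a system of equations that has no nontrivial solution in $K$, but acquires one in each of them. In characteristic $p$ a basis of $K$ over $K^p$ provides such a system. In characteristic $0$ we use a polynomial in one variable to exclude specializations of positive characteristic, and a Pfister form to exclude those of smaller transcendence degree (Thm.~\ref{thm:fields}). Hilbert's irreducibility theorem shows that one variable is enough only for finite and global fields (Thm.~\ref{thm:one}).

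\subsubsection{Ordered Fields}

A field such as $\QQ(\pi)$ has uncountably many orderings, and a single sentence has to exclude all but one of them. The sentence we construct says that each generator lies above every rational of one recursively enumerable set and below every rational of another (Thm.~\ref{thm:ordered}). For this to be a universal sentence, a dense part of each of these sets must be existentially definable in the field. Prop.~\ref{prop:re} provides such definitions.

\subsection{Related Work}

Every finitely generated computable algebra has a finite equational specification if hidden functions are allowed, and hidden functions cannot be avoided in general \cite{BT87}.

\paragraph{Specifications of fields}
The specification of $\QQ$ in \cite{BT07} declares $1+x^2+y^2+z^2+u^2$ invertible. The field $\QQ(i)$ is specified in \cite{BT06} with complex conjugation as an auxiliary function. Bergstra and Bethke \cite{BB17} specify $\QQ$ by an equation in one variable and treat algebraic extensions. We use their idea of a product of three quadratic polynomials, and we do not claim the case of number fields as new. We know of no earlier specification without hidden functions for a field of characteristic $0$ and positive transcendence degree, ordered or not.

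Meadows and their representation by fields are studied in \cite{BHT09}, and the sign function on meadows in \cite{BBP13}. The proof of Prop.~\ref{prop:criterion} is a variant of that representation.

\paragraph{Definability in finitely generated fields}
That isotropy of Pfister forms detects the dimension of a finitely generated field is due to Pop \cite{Pop02}; see also Poonen \cite{Poo07}. This is the arithmetic input of Thm.~\ref{thm:fields} in characteristic $0$. What we add is that, with names for the generators, it yields a universal sentence, and hence an initiality theorem.

The proof of Prop.~\ref{prop:re} follows Denef's method \cite{Den78} for $\QQ(t)$. From there come the twisted elliptic curve, the dense set of constants, and the use of five squares. Constant elliptic curves are also used to define constants in \cite{MB05,Poo07}. Moret-Bailly \cite{MB05} extends Denef's method to finite extensions by arranging that the rank of the twisted curve does not grow. We let the rank grow, and recover the integers by the theorem of Koymans and Pagano \cite{KP24} and of Alp\"oge, Bhargava, Ho and Shnidman \cite{ABHS25} on rings of integers.

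\subsection{Synopsis}

Section~\ref{sec:meadows} reduces the search for specifications to the search for universal sentences.

\noindent
Section~\ref{sec:fields} constructs these sentences for fields. The field $\QQ(X)$ serves as running example in Sections~\ref{sec:meadows} and~\ref{sec:fields}.

\noindent
Section~\ref{sec:ordered} treats ordered fields, and Section~\ref{sec:conclusions} lists the questions that remain.

\section{Meadows \& Specifications}\label{sec:meadows}

This section fixes the algebras we specify and proves the criterion used in the rest of the paper.

\subsection{Marked Fields}

\begin{definition}[Marked Field]
The signature $\Sigma_n$ consists of $0$, $1$, $+$, $-$, $\cdot$, ${}^{-1}$ and constants $c_1,\dots,c_n$. A \emph{marked field} is a field together with elements $c_1,\dots,c_n$ that generate it as a field. It is a $\Sigma_n$--algebra, with $0^{-1}:=0$.

The signature $\Sigma_n^{\sg}$ has one more unary symbol $\sg$. A \emph{marked ordered field} is a marked field with an ordering. It is a $\Sigma_n^{\sg}$--algebra, with $\sg(x)\in\{-1,0,1\}$ the sign of $x$. We write $x<y$ for $\sg(y-x)=1$.
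\end{definition}

\noindent
Every element of a marked field is the value of a closed term. Isomorphisms are required to respect the whole signature, including the constants.

\begin{definition}[Specification]
A set $\mathcal{E}$ of equations over the signature of a marked (ordered) field $K$ \emph{specifies} $K$ if $K$ is an initial model of $\mathcal{E}$. Equivalently, $\mathcal E$ holds in $K$ and every closed equation true in $K$ is derivable from $\mathcal{E}$.
\end{definition}

\begin{definition}[Meadow Axioms]
The set $\Md$ consists of the axioms of commutative rings with unit and the equations
\[ (x^{-1})^{-1}=x \enspace, \qquad x\cdot x\cdot x^{-1}=x \enspace . \]
The set $\Md^{\sg}$ contains in addition the equation
$\sg(x\cdot y\cdot y^{-1})=\sg(x)\cdot y\cdot y^{-1}$.
\end{definition}

\noindent
Marked fields satisfy $\Md$, and marked ordered fields satisfy $\Md^{\sg}$.

\begin{example}\label{ex:qx}
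The field $\QQ(X)$ is marked by $c_1=X$. Up to isomorphism, the other marked fields for $\Sigma_1$ are the fields $\QQ(\xi)$ with $\xi$ algebraic and the fields $\FF_p(\xi)$ with $\xi$ arbitrary.
\end{example}

\subsection{Initiality via Universal Sentences}

A \emph{universal sentence} has the form $\forall\vec y\;\varphi$, where $\varphi$ is a Boolean combination of equations between terms. A finite conjunction of universal sentences is equivalent to a single one.

\begin{definition}[Isolating Sentence]
A universal sentence \emph{isolates} a marked (ordered) field $K$ if it holds in $K$ and every marked (ordered) field in which it holds is isomorphic to $K$.
\end{definition}

\begin{definition}[Characteristic Term]
To a Boolean combination $\varphi$ of equations we associate a term $[\varphi]$ by
\[ [a=b] := 1-(a-b)(a-b)^{-1} \enspace, \quad [\neg\varphi]:=1-[\varphi] \enspace, \quad [\varphi\wedge\psi]:=[\varphi]\cdot[\psi] \enspace . \]
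In any field with $0^{-1}=0$, and for any interpretation of $\sg$, this term has the value $1$ where $\varphi$ holds and $0$ elsewhere.
\end{definition}

\begin{proposition}\label{prop:criterion}
A marked (ordered) field $K$ has a finite specification if and only if it is isolated by a universal sentence. If $\forall\vec y\;\varphi$ isolates a marked field, then $\Md\cup\{[\varphi]=1\}$ specifies it. In the ordered case, $\Md^{\sg}$ and one further equation suffice.
\end{proposition}

\begin{proof}
Let $\mathcal{E}$ be a finite specification of $K$, and let $L$ be a marked (ordered) field satisfying $\mathcal{E}$. The homomorphism $K\to L$ is injective because $K$ and $L$ are fields, and surjective because the constants generate $L$. So the conjunction of $\mathcal{E}$ isolates $K$.

Conversely, let $\forall\vec y\;\varphi$ isolate $K$. In the ordered case we add to it the universal sentence saying that $\sg$ is the sign function of an ordering. Let $\mathcal{E}$ be $\Md$, resp.\ $\Md^{\sg}$, together with $[\varphi]=1$. Let $I$ be the initial model of $\mathcal{E}$. The homomorphism $\pi:I\to K$ is surjective, and we must show that it is injective.

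\step{Maximal ideals are congruences}
Let $\mm$ be a maximal ideal of the ring $I$. For $x\in I$, let $\bar x$ and $z$ be the classes of $x$ and $x^{-1}$ in the field $I/\mm$. The axioms give $\bar x^2z=\bar x$ and $z^2\bar x=z$. Hence $z$ is the inverse of $\bar x$ if $\bar x\neq0$, and $z=0$ otherwise. So inversion descends to $I/\mm$, where it is the totalized field inversion.

In the ordered case, let $x-x'\in\mm$ and put $y:=1-(x-x')(x-x')^{-1}$. Then $xy=x'y$, so that
\[ \sg(x)\,y\,y^{-1}=\sg(x\,y\,y^{-1})=\sg(x'\,y\,y^{-1})=\sg(x')\,y\,y^{-1} \enspace . \]
Since $y\,y^{-1}\equiv1$ modulo $\mm$, we get $\sg(x)\equiv\sg(x')$.

\step{There is only one maximal ideal}
The quotient $I/\mm$ is a model of $\mathcal{E}$ and a field, so it satisfies $\forall\vec y\;\varphi$. All its elements are values of closed terms. It is therefore a marked (ordered) field, and is isomorphic to $K$. By initiality the composite $I\to I/\mm\cong K$ equals $\pi$. Hence $\mm=\ker\pi$.

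\step{Injectivity}
Let $0\neq a\in I$ and $e:=aa^{-1}$. Since $a(1-e)=0$, the element $1-e$ is not a unit. It lies in a maximal ideal, that is, in $\ker\pi$. Thus $\pi(e)=1$ and $\pi(a)\neq0$.
\end{proof}

\begin{example}[Ex.~\ref{ex:qx} continued]\label{ex:qx2}
We check that $\Md$ and Eq.~\eqref{eq:qx} specify $\QQ(X)$, by showing that $\forall\vec y\;(w\neq0)$ isolates this field. Let $\nu:=y_1^2+y_2^2-3y_3^2-3y_4^2$.

The form $\nu$ is anisotropic over $\QQ$, because a nonzero sum of two squares has even $3$--adic valuation. Hence every nonzero value of $\nu$ on $\QQ(X)$ has even order at $X=0$, and $X$ is not a value. So the sentence holds in $\QQ(X)$.

It fails in characteristic $2$ and $3$. In characteristic $p\geq5$ the form $\nu$ is nondegenerate and isotropic over $\FF_p$, so it represents every element and the sentence fails. Finally, let $\xi$ be algebraic over $\QQ$. If $\xi=0$, take $\vec y=0$. Otherwise the five--dimensional form $\nu\perp\langle-\xi\rangle$ is indefinite at every real place of $\QQ(\xi)$. It is isotropic by the Hasse--Minkowski theorem \cite[Ch.~VI]{Lam05}, so $\nu$ represents $\xi$.
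\end{example}

\section{Finitely Generated Fields and their Specifications}\label{sec:fields}

Throughout this section $K$ is a marked field, $d$ is its transcendence degree over the prime field, and $A\subseteq K$ is the subring generated by $c_1,\dots,c_n$. In sentences we name elements of $A$ by closed ring terms.

\subsection{Specializations}

\begin{definition}[Relations]
The kernel of the evaluation map from $\ZZ[C_1,\dots,C_n]$ onto $A$ has finitely many generators. We denote by $\rel$ the variable--free sentence saying that they vanish at $(c_1,\dots,c_n)$.
\end{definition}

\noindent
A marked field $L$ satisfying $\rel$ receives a ring homomorphism $h:A\to L$ that respects the constants. The name of $a\in A$ denotes $h(a)$ in $L$.

\begin{lemma}\label{lem:special}
Let $L$ satisfy $\rel$ and have the same characteristic as $K$. Then either $L\cong K$, or $L$ has transcendence degree less than $d$.
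\end{lemma}

\begin{proof}
Suppose that $d$ of the elements $h(c_i)$ are algebraically independent. The corresponding $c_i$ form a transcendence basis of $K$, and $h$ is injective on the ring $A_0$ they generate. A nonzero $a\in A$ is a root of a polynomial over $A_0$ with nonzero constant term. So $a$ divides a nonzero element of $A_0$, and $h(a)\neq0$. Thus $h$ is injective and extends to an isomorphism $K\to L$.
\end{proof}

The next lemma is used both here and in Sec.~\ref{sec:ordered}.

\begin{lemma}[Expansion in Power Series]\label{lem:series}
Let $K$ have characteristic $0$. There are a number field $F$, elements $x_1,\dots,x_d\in A$ and an embedding
\[ K\longrightarrow F((X_1))\cdots((X_d)) \]
that sends $x_j$ to $X_j$. If $K\subseteq\RR$, we can choose $F\subseteq\RR$.
\end{lemma}

\begin{proof}
Choose a transcendence basis $\vec t=(t_1,\dots,t_d)$ among the $c_i$. Write $K=\QQ(\vec t\,)(\theta)$, with $\theta$ scaled so that its monic minimal polynomial $g(\vec t,Y)$ has coefficients in $\QQ[\vec t\,]$. The discriminant of $g$ is nonzero, so there is $\vec a\in\QQ^d$ such that $g(\vec a,Y)$ has a simple root $\alpha$. If $K\subseteq\RR$, then $\theta$ is a simple real root of $g(\vec t,Y)$. Taking $\vec a$ close to $\vec t$, we can then choose $\alpha$ real.

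Put $F:=\QQ(\alpha)$ and $x_j:=m(t_j-a_j)$, where $m$ is a common denominator of the $a_j$. Embed $\QQ[\vec t\,]$ in $F[[X_1,\dots,X_d]]$ by $x_j\mapsto X_j$. By Hensel's lemma $\alpha$ lifts to a root of $g$ in this ring. So the embedding extends to an embedding of $K$ in the fraction field, which lies in $F((X_1))\cdots((X_d))$.
\end{proof}

\subsection{Pfister Forms}

An \emph{$m$--fold Pfister form} is a quadratic form $\langle1,-a_1\rangle\otimes\cdots\otimes\langle1,-a_m\rangle$ with all $a_j\neq0$. We need two known results.

\begin{fact}[Springer, see {\cite[Ch.~VI, \S1]{Lam05}}]\label{fact:springer}
Consider a complete discretely valued field with uniformizer $\varpi$ and residue characteristic different from $2$. If a diagonal form $q$ has unit coefficients and anisotropic reduction, then $q\otimes\langle1,-\varpi\rangle$ is anisotropic.
\end{fact}

\begin{fact}[see \cite{Pop02}]\label{fact:pfister}
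Let $L$ be a field of transcendence degree $e$ over $\QQ$ that contains $\sqrt{-1}$. For $m\geq e+3$, every $m$--fold Pfister form over $L$ is isotropic.
\end{fact}

\noindent
We recall the reason. The $2$--cohomological dimension of $L$ is at most $e+2$ \cite[II.4.2, II.4.4]{Ser97}, so $H^m(L,\ZZ/2)=0$. By the Milnor conjectures \cite{Voe03,OVV07}, the powers of the fundamental ideal of the Witt ring satisfy $I^m=I^{m+1}$. A form of dimension $2^m$ in $I^{m+1}$ is hyperbolic by the Arason--Pfister theorem \cite[Ch.~X]{Lam05}.

\subsection{Initiality for Fields}

\begin{theorem}\label{thm:fields}
Every finitely generated field, marked by any tuple of generators, is specified by $\Md$ and one further equation.
\end{theorem}

\begin{proof}
By Prop.~\ref{prop:criterion} it suffices to isolate $K$. We take the conjunction of $\rel$ with one sentence in positive characteristic, and with two sentences in characteristic $0$. Below, $L$ is a marked field satisfying $\rel$.

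\step{Characteristic $p$}
A finitely generated field of characteristic $p$ and transcendence degree $e$ has degree $p^e$ over its subfield of $p$--th powers. Let $b_1,\dots,b_{p^d}$ be a basis of $K$ over $K^p$. After multiplying by $p$--th powers of denominators, we may assume $b_j\in A$. The sentence
\begin{equation}\label{eq:p}
 \forall\vec y\;\Bigl(\;\sum_j b_j\,y_j^p=0\;\to\;\vec y=0\;\Bigr)
\end{equation}
holds in $K$. The field $L$ has characteristic $p$, since it receives a homomorphism from $A$. If $L\not\cong K$, then $[L:L^p]<p^d$ by Lem.~\ref{lem:special}. The $h(b_j)$ are then linearly dependent over $L^p$, and \eqref{eq:p} fails in $L$.

\step{Characteristic $0$, excluding positive characteristic}
The algebraic numbers in $K$ form a number field, so only finitely many squarefree integers are squares in $K$. Choose distinct primes $r,r'$ dividing none of these integers. The sentence
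\begin{equation}\label{eq:char}
 \forall y\;\bigl(\,(y^2-r)(y^2-r')(y^2-rr')\neq0\,\bigr)
\end{equation}
holds in $K$. In $\FF_p$ the product of two nonsquares is a square. Hence \eqref{eq:char} fails in every field of positive characteristic.

\step{Characteristic $0$, excluding smaller transcendence degree}
Take $F$ and $x_1,\dots,x_d$ from Lem.~\ref{lem:series}. Let $\ell$ be an odd prime that splits completely in $F(\sqrt{-1})$, and let $u\in\ZZ$ be a nonsquare modulo $\ell$. Then $K$ embeds in
\[ \Omega:=\QQ_\ell((X_1))\cdots((X_d)) \enspace, \]
and $\Omega$ contains a square root $i$ of $-1$. Consider the $(d+2)$--fold Pfister form
\[ q:=\langle1,-u\rangle\otimes\langle1,-\ell\rangle\otimes\langle1,-x_1\rangle\otimes\cdots\otimes\langle1,-x_d\rangle \enspace . \]
It is a diagonal form $\sum_j q_jy_j^2$ with $q_j\in A$. Applying Fact~\ref{fact:springer} $d+1$ times shows that $q$ is anisotropic over $\Omega$. Put $\beta(\vec y,\vec z):=\sum_jq_jy_jz_j$, so that
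\[ q(\vec y\pm i\vec z)=q(\vec y)-q(\vec z)\pm2i\,\beta(\vec y,\vec z) \enspace . \]
Our last sentence is
\begin{equation}\label{eq:pfister}
 \forall\vec y\,\vec z\;\bigl(\,q(\vec y)=q(\vec z)\;\wedge\;\beta(\vec y,\vec z)=0\;\to\;\vec y=\vec z=0\,\bigr) \enspace .
\end{equation}
It holds in $K$, because its premise makes both $\vec y+i\vec z$ and $\vec y-i\vec z$ zeros of $q$ over $\Omega$.

Now let $L\not\cong K$ have characteristic $0$. By Lem.~\ref{lem:special} its transcendence degree is at most $d-1$. The image of $q$ under $h$ has a nontrivial zero over $L(\sqrt{-1})$. This is clear if some $h(x_j)$ vanishes, and follows from Fact~\ref{fact:pfister} otherwise. Write the zero as $\vec y+\sqrt{-1}\,\vec z$ with $\vec y,\vec z$ over $L$, taking $\vec z=0$ if $\sqrt{-1}\in L$. Then $(\vec y,\vec z)$ violates \eqref{eq:pfister} in $L$.
\end{proof}

\subsection{Equations in One Variable}

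A \emph{global field} is a number field or a finitely generated field of transcendence degree $1$ over a finite field.

\begin{fact}[Hilbert irreducibility, see {\cite[Chs.~12, 13]{FJ08}}]\label{fact:hit}
Let $k$ be an infinite finitely generated field, and let finitely many irreducible polynomials in $k(t)[Z]$ be given. There are infinitely many $a\in k$ such that all of them are defined and irreducible over $k$ at $t=a$.
\end{fact}

\begin{theorem}\label{thm:one}
A marked field is specified by $\Md$ and finitely many equations in at most one variable if and only if it is finite or global.
\end{theorem}

\begin{proof}
By Prop.~\ref{prop:criterion} and its proof, the question is whether a sentence $\forall y\;\varphi(y)$ with a single variable isolates $K$. We use Lem.~\ref{lem:special}. A finite field is isolated by $\rel$, and a number field by $\rel$ and \eqref{eq:char}. If $K$ is global of characteristic $p$, then some generator $c_j$ is not a $p$--th power. Any other marked field satisfying $\rel$ is finite, hence perfect. So $\rel$ and $\forall y\;(y^p\neq c_j)$ isolate $K$.

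Now let $K$ be neither finite nor global, and let $\forall y\;\varphi(y)$ hold in $K$. Choosing a separating transcendence basis, we write $K=k(t)(\theta)$ with $k$ infinite and finitely generated, $t$ transcendental over $k$, and $\theta$ separable algebraic over $k(t)$. We construct a different marked field that satisfies the sentence.

\step{Reduction to polynomials}
Inverses can be eliminated by case distinctions. So over fields $\varphi(y)$ is equivalent to a Boolean combination of equations between ring terms in $y$ and the constants. These give finitely many polynomials in $K[Y]$. Let $P_1,\dots,P_m$ be the distinct monic irreducible factors of the nonzero ones. Each field $K[Y]/(P_j)$ is generated over $k(t)$ by the separable element $\theta$ and one more element. By the primitive element theorem it has the form $k(t)[Z]/(g_j)$. Let $g_0$ be the minimal polynomial of $\theta$.

\step{The specialization}
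For a sufficiently divisible $0\neq\delta\in k[t]$, the ring $B_0:=k[t,\delta^{-1}]$ contains the coefficients of the monic polynomials $g_0,\dots,g_m$, and $B:=B_0[\theta]$ has the following properties.
\begin{itemize}
 \item It contains the $c_i$ and the coefficients of the $P_j$.
 \item The leading coefficients of our nonzero polynomials are units of $B$. So are the differences between the roots of distinct linear $P_j$.
 \item There are isomorphisms $B[Y]/(P_j)\cong B_0[Z]/(g_j)$ of $B_0$--algebras.
\end{itemize}
By Fact~\ref{fact:hit} there is $a\in k$ with $\delta(a)\neq0$ at which $g_0,\dots,g_m$ remain irreducible. Then $L:=B/(t-a)$ is a finite field extension of $k$, and the $P_j$ remain irreducible over $L$.

An element of $L$ is therefore a root either of no $P_j$, or of exactly one, which is linear. In both cases some element of the infinite field $K$ is a root of the same $P_j$ and of no others. The two elements satisfy the same equations occurring in $\varphi$. Hence $\forall y\;\varphi(y)$ holds in $L$, and in the subfield generated by the images of the $c_i$. This marked field has smaller transcendence degree than $K$.
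\end{proof}

\subsection{Some Remarks}

\begin{remark}[about small specifications]
The field $\FF_p(X)$ is specified by $\Md$, the equation $p=0$, and $(y^p-X)(y^p-X)^{-1}=1$. For $\QQ(X)$, four variables suffice by Ex.~\ref{ex:qx2}, and one does not by Thm.~\ref{thm:one}.
\end{remark}

\begin{remark}[about open equations]
Thm.~\ref{thm:fields} cannot be extended from closed equations to equations with variables. The existential theory of $\QQ(X)$, with the constant $X$, is recursively enumerable and undecidable \cite{Den78}. So its universal theory is not recursively enumerable. By means of characteristic terms, the same is true of its equational theory.
\end{remark}

\section{Ordered Fields and their Specifications}\label{sec:ordered}

In this section $K\subseteq\RR$ is a marked field, and $<$ is the ordering inherited from $\RR$. We keep the notation $d$ and $A$. A real number $c$ is \emph{computable} if both $\{r\in\QQ: r<c\}$ and $\{r\in\QQ:r>c\}$ are recursively enumerable.

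\subsection{Diophantine Sets}

\begin{definition}[Diophantine Set]
A subset of $K^m$ is \emph{diophantine} if it is defined by an existential $\Sigma_n$--formula. Such a formula may mention any element of $K$, but not the ordering.
\end{definition}

\noindent
We use the following results.

\begin{fact}[Lang--N\'eron \cite{LN59}]\label{fact:ln}
The group of rational points of an elliptic curve over a finitely generated field is finitely generated.
\end{fact}

\begin{fact}[Pourchet \cite{Pou71}]\label{fact:pourchet}
An element of $\QQ(\tau)$ that takes no negative value on $\RR$ is a sum of five squares in $\QQ(\tau)$.
\end{fact}

\begin{fact}\label{fact:dprm}
Let $\mathcal{O}_F$ be the ring of integers of a number field $F$, and let $T\subseteq\ZZ^2$ be recursively enumerable. There is a finite system of polynomial equations in unknowns $a,b,\vec u$, with coefficients in $\mathcal{O}_F$, whose solutions in $\mathcal{O}_F$ project exactly onto $T$.
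\end{fact}

\noindent
For $F=\QQ$ this is the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat93}. The general case follows because $\ZZ$ is diophantine in $\mathcal{O}_F$ \cite{KP24,ABHS25}.

\begin{lemma}[A Curve with Constant Points]\label{lem:curve}
There is an elliptic curve $E:y^2=f(x)$, with $f\in\ZZ[x]$ monic and cubic, such that the diophantine set
\[ C:=\{\,y\in K:\exists x\in K\;\;y^2=f(x)\,\} \]
consists of algebraic numbers, and $C_0:=C\cap\QQ$ is dense in $\RR$.
\end{lemma}

\begin{proof}
We take $f:=x^3-3x+2+\ell^2$ for a sufficiently large prime $\ell\geq5$.

The point $(-2,\ell)$ lies on $E$, and its double has $x$--coordinate $4+81/(4\ell^2)$. This is not an integer, so the point has infinite order by the Nagell--Lutz theorem \cite[VIII.7]{Sil09}. Since $f$ has only one real root, $E(\RR)$ is a circle group, and the multiples of the point are dense in it. So $C_0$ is dense in $\RR$.

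Let $k$ be the field of algebraic numbers in $K$. Choose a smooth projective geometrically integral variety $V$ over $k$ with function field $K$, and a finite extension $k'$ of $k$ over which $V$ has a point. The Albanese variety of $V$ over $k'$ has good reduction outside a finite set of primes. Choose $\ell$ lying below none of them.

A point of $E(K)$ with a transcendental coordinate is a nonconstant rational map from $V$ to $E$. It makes $E$ a quotient of the Albanese variety over $k'$. Good reduction passes to quotients \cite[\S1]{ST68}, so the $j$--invariant of $E$ would be integral at $\ell$. But it equals $-6912/\bigl(\ell^2(\ell^2+4)\bigr)$.
\end{proof}

\begin{proposition}\label{prop:re}
Let $d\geq1$. For every recursively enumerable set $S\subseteq\QQ$ there is a diophantine set $D\subseteq K$ with
\[ S\cap C_0\;\subseteq\;D\;\subseteq\;S \enspace . \]
\end{proposition}

\begin{proof}
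We equip $K$ with an auxiliary non--archimedean ordering. We then construct diophantine sets of positive elements, of infinitesimal elements, and of elements infinitely close to algebraic integers. Each of these sets contains only elements of the kind described, and contains enough such elements of a fixed subfield $\QQ(t)$.

\step{The auxiliary ordering}
Embed $K$ in $F((X_1))\cdots((X_d))$ by Lem.~\ref{lem:series}, with $F\subseteq\RR$. Order the latter field by the sign of the iterated lowest coefficient, and let $\prec$ be the induced ordering of $K$. The elements of $K$ that are $\prec$--bounded by integers form a valuation ring $B$. Its maximal ideal $\mm$ consists of the infinitesimals. The constant term is a ring homomorphism $\st:B\to F$ with kernel $\mm$. The algebraic numbers in $K$ lie in $B$, and only $0$ lies in $\mm$.

The element $t:=1/x_1$ is positive and infinitely large. On $\QQ(t)$ the ordering $\prec$ compares values at large real $t$, and $\st$ is the limit for $t\to\infty$.

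\step{Positive elements}
Let $\Pos$ be the diophantine set of all $\sigma_0+(t-y)\sigma_1$, where $y\in C$ and $\sigma_0,\sigma_1$ are sums of five squares in $K$. We claim that
\begin{equation}\label{eq:pos}
 \{w\in\QQ(t):w\succeq0\}\;\subseteq\;\Pos\;\subseteq\;\{w\in K:w\succeq0\} \enspace .
\end{equation}
The second inclusion holds because $C\subseteq B$. For the first, choose $y\in C_0$ such that $w$ is defined and nonnegative on $[y,\infty)$. By Fact~\ref{fact:pourchet} there are rational functions $a_j,b_j$ over $\QQ$ with
\[ w(y+\tau^2)=\sum_{j=1}^5\bigl(a_j(\tau^2)+\tau\,b_j(\tau^2)\bigr)^2 \enspace . \]
Comparing even parts and putting $\tau^2=t-y$ gives
\[ w=\sum_ja_j(t-y)^2+(t-y)\sum_jb_j(t-y)^2 \enspace . \]

\step{Infinitesimal elements}
The set $\Inf:=\{w\in K:1-tw^2\in\Pos\}$ is diophantine. Its elements satisfy $w^2\preceq1/t$. Conversely, if $w\in\QQ(t)$ tends to $0$ at infinity, then so does $tw^2$. By \eqref{eq:pos},
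\begin{equation}\label{eq:inf}
 \QQ(t)\cap\mm\;\subseteq\;\Inf\;\subseteq\;\mm \enspace .
\end{equation}

\step{A homomorphism on a twisted curve}
Consider the elliptic curve
\[ E':\quad f(t)\,\eta^2=f(\xi) \]
over $\QQ(t)$, with its point $P:=(t,1)$. Let $\omega$ be a square root of $f(t)$. The map $(\xi,\eta)\mapsto(\xi,\omega\eta)$ identifies $E'(K)$ with a subgroup of $E(K(\omega))$. Extend $B$ to a valuation ring $B'$ of $K(\omega)$, with maximal ideal $\mm'$.

The curve $E$ has good reduction at $B'$, since it is defined over $\QQ\subseteq B'$. The kernel of reduction $E_1$ consists of the origin $O$ and the points with $x\notin B'$. The function $z:=x/y$ is a local parameter at $O$. It is odd and maps $E_1$ into $\mm'$. For $Q,Q'\in E_1$ we have
\begin{equation}\label{eq:formal}
 z(Q+Q')-z(Q)-z(Q')\;\in\;z(Q)\,z(Q')\,B' \enspace .
\end{equation}
Indeed, the left side is a function on $E\times E$ that is regular at $(O,O)$ and vanishes on both axes. So it is $z(Q)z(Q')$ times a function regular at $(O,O)$. Such a function takes values in $B'$ on $E_1\times E_1$.

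We have $P\in E_1$ and $z(P)=t/\omega\neq0$. Let
\[ G:=\{\,Q\in E'(K)\cap E_1:z(Q)/z(P)\in B'\,\} \enspace . \]
For $Q=(\xi,\eta)\in E'(K)\cap E_1$ the quotient $z(Q)/z(P)$ equals $\xi/(t\eta)$, an element of $K$. By \eqref{eq:formal}, $G$ is a subgroup of $E'(K)$, and
\[ \lambda:G\to F \enspace, \qquad \lambda(Q):=\st\bigl(z(Q)/z(P)\bigr) \]
is a homomorphism with $\lambda(P)=1$. By Fact~\ref{fact:ln} the group $G$ is finitely generated. We fix an integer $N\geq1$ with $N\lambda(G)\subseteq\mathcal{O}_F$.

\step{Elements close to integers}
Let $M_0$ be the diophantine set that consists of $0$ and of all $\xi/(t\eta)$ such that
\[ (\xi,\eta)\in E'(K) \enspace, \quad \eta\neq0 \enspace, \quad y^2\xi-t\in\Pos\ \text{ for some } y\in C \enspace . \]
For any point of $E'(K)$ with $\xi\notin B$, the equation of $E'$ gives
\begin{equation}\label{eq:square}
 \Bigl(\frac{\xi}{t\eta}\Bigr)^2=\frac{t}{\xi}\cdot\frac{f(t)/t^3}{f(\xi)/\xi^3}\;\in\;\frac{t}{\xi}\,(1+\mm) \enspace .
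\end{equation}
If $y^2\xi\succeq t$ with $y\in C$, then $\xi\notin B$ and $t/\xi\in B$. By \eqref{eq:square} the point then lies in $G$. Hence $M_0\subseteq B$ and $\st(M_0)\subseteq\lambda(G)$.

Conversely, let $m\neq0$ be an integer. The point $mP\in G$ has $\lambda(mP)=m$, so it is an affine point $(\xi,\eta)$ with coordinates in $\QQ(t)$. By \eqref{eq:square} we have $\st(t/\xi)=m^2$. Hence $\xi\succ0$, and $y^2\xi-t\succ0$ for any $y\in C_0$ with $y^2>m^2$. By \eqref{eq:pos} the element $\xi/(t\eta)$ lies in $M_0\cap\QQ(t)$, and $\st$ sends it to $m$.

The diophantine set $M:=\{\,j+Nw: j\in\{0,\dots,N-1\},\ w\in M_0\,\}$ therefore satisfies
\begin{equation}\label{eq:M}
 M\subseteq B \enspace, \qquad \ZZ\;\subseteq\;\st\bigl(M\cap\QQ(t)\bigr) \enspace, \qquad \st(M)\;\subseteq\;\mathcal{O}_F \enspace .
\end{equation}

\step{A system with integer coefficients}
The set $T:=\{(a,b)\in\ZZ^2:b>0,\ a/b\in S\}$ is recursively enumerable. Let $g_k(a,b,\vec u)=0$ be the equations given for it by Fact~\ref{fact:dprm}. Choose a $\ZZ$--basis $(\beta_i)$ of $\mathcal{O}_F$, and substitute $u_j=\sum_iv_{ji}\beta_i$ with new unknowns $\vec v$. Expanding the coefficients in the basis gives polynomial identities
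\[ g_k=\sum_i g_{ki}(a,b,\vec v)\,\beta_i \enspace, \qquad g_{ki}\in\ZZ[a,b,\vec v] \enspace . \]
The system of all equations $g_{ki}=0$ has two properties.
\begin{enumerate}
 \item If $(a,b)\in T$, then it has a solution $\vec v$ in $\ZZ$. Take the coordinates of a solution $\vec u$, and use the linear independence of the $\beta_i$.
 \item If it has a solution with $a$, $b$ and $\vec v$ in $\mathcal{O}_F$, then $(a,b)\in T$. For then the elements $u_j=\sum_iv_{ji}\beta_i$ of $\mathcal{O}_F$ solve the equations $g_k=0$.
\end{enumerate}

\step{The set $D$}
Let $D$ be the diophantine set of those $y\in C$ for which there are $a,b,\vec v$ in $M$ with
\[ by-a\in\Inf \qquad\text{and}\qquad g_{ki}(a,b,\vec v)\in\Inf\ \text{ for all } k,i \enspace . \]
Let $y\in D$. Applying $\st$ and using \eqref{eq:inf}, \eqref{eq:M} and property~(2), we find $(\st a,\st b)\in T$. So $r:=\st a/\st b$ lies in $S$, and $\st y=r$. The algebraic number $y-r$ lies in $\mm$, hence $y=r\in S$.

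Conversely, let $y\in S\cap C_0$. Write $y$ as the quotient of a pair in $T$, and extend the pair to an integer solution by property~(1). By \eqref{eq:M} this solution lifts along $\st$ to elements $a,b,\vec v$ of $M\cap\QQ(t)$. Then $by-a$ and all $g_{ki}(a,b,\vec v)$ lie in $\QQ(t)\cap\mm$. By \eqref{eq:inf} we get $y\in D$.
\end{proof}

\subsection{Initiality for Ordered Fields}

\begin{lemma}\label{lem:cuts}
Let $<'$ be an ordering of $K$. Suppose that for all $i$ and all $r\in\QQ$, $r<c_i$ implies $r<'c_i$, and $c_i<r$ implies $c_i<'r$. Then $<'$ coincides with $<$.
\end{lemma}

\begin{proof}
The elements that are $<'$--bounded by integers form a subring of $K$. Sending such an element to the real number defined by its cut in $\QQ$ is a weakly monotone ring homomorphism. By assumption it is defined on $c_i$ and sends it to the real number $c_i$. So it restricts to the inclusion $A\subseteq\RR$. Hence every nonzero element of $A$ has the same sign in both orderings, and $K$ is the fraction field of $A$.
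\end{proof}

\begin{theorem}\label{thm:ordered}
Let $K=\QQ(c_1,\dots,c_n)\subseteq\RR$, with the ordering of $\RR$. The following are equivalent.
\begin{enumerate}
 \item The marked ordered field $K$ has a finite specification.
 \item It is specified by $\Md^{\sg}$ and one further equation.
 \item The real numbers $c_1,\dots,c_n$ are computable.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (1) and (2) are equivalent by Prop.~\ref{prop:criterion}. Under (1), the closed equations true in $K$ are recursively enumerable. Among them are the true equations $\sg(c_i-r)=\pm1$ with $r\in\QQ$. This gives (3).

Assume (3). By Thm.~\ref{thm:fields} and Prop.~\ref{prop:criterion}, a universal sentence $\sigma$ isolates the underlying marked field. Up to isomorphism, a marked ordered field satisfying $\sigma$ is $K$ with some ordering $<'$. It remains to find a universal sentence that holds for $<$ and for no other ordering.

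If $d=0$, then $K$ has finitely many orderings. For each one different from $<$, choose an element that it makes negative and that $<$ makes positive. The sentence saying that these elements are positive is as required.

If $d\geq1$, apply Prop.~\ref{prop:re} to the sets $\{r\in\QQ:r<c_i\}$ and $\{r\in\QQ:r>c_i\}$. This gives diophantine sets $D_i^-$ and $D_i^+$. The sentence
\[ \bigwedge_i\;\forall y\;\bigl((y\in D_i^-\to y<c_i)\;\wedge\;(y\in D_i^+\to c_i<y)\bigr) \]
is universal, because the existential formulas occur as premises. It holds for $<$. Suppose that it holds for $<'$. The sets $D_i^{\pm}$ do not depend on the ordering. For a rational $r<c_i$, density gives $y\in C_0$ with $r<y<c_i$. Then $y\in D_i^-$, so $r<'y<'c_i$. The argument for $c_i<r$ is symmetric. By Lem.~\ref{lem:cuts} the two orderings coincide.
\end{proof}

\begin{example}
The ordered fields $\QQ(\pi)$ and $\QQ(e)$ have finite specifications. For them we can take $F=\QQ$, so that only the classical case of Fact~\ref{fact:dprm} is needed. The theorem also applies to $\QQ(e,\pi)$, whether or not $e$ and $\pi$ are algebraically independent. Writing down the specification, however, requires knowing the algebraic relations between the generators.
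\end{example}

\section{Conclusions \& Future Work}\label{sec:conclusions}

Finitely generated fields never need hidden functions: each is the initial meadow satisfying one additional equation. For fields of real numbers the order can be included exactly when the generators are computable. Both results come from one criterion, which asks for a universal sentence separating the field from all other fields generated by the same constants.

Two questions remain. The first concerns non--archimedean orderings. There Lem.~\ref{lem:cuts} fails, and we do not know whether every computable ordering of a finitely generated field has a finite specification. The second concerns the number of variables. Our general construction uses exponentially many in the transcendence degree, while Thm.~\ref{thm:one} only rules out a single one. For $\QQ(X)$, the least number of variables in the additional equation is $2$, $3$ or $4$.

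\begin{thebibliography}{ABHS25}

\bibitem[ABHS25]{ABHS25} L.~Alp\"oge, M.~Bhargava, W.~Ho and A.~Shnidman, \emph{Rank stability in quadratic extensions and Hilbert's tenth problem for the ring of integers of a number field}, arXiv:2501.18774, 2025.

\bibitem[Ber06]{Ber06} J.~A.~Bergstra, \emph{Elementary algebraic specifications of the rational function field}, CiE 2006, LNCS 3988, Springer, 2006.

\bibitem[BB17]{BB17} J.~A.~Bergstra and I.~Bethke, \emph{Subvarieties of the variety of meadows}, Sci. Ann. Comput. Sci. 27 (2017).

\bibitem[BBP13]{BBP13} J.~A.~Bergstra, I.~Bethke and A.~Ponse, \emph{Cancellation meadows: a generic basis theorem and some applications}, Comput. J. 56 (2013).

\bibitem[BHT09]{BHT09} J.~A.~Bergstra, Y.~Hirshfeld and J.~V.~Tucker, \emph{Meadows and the equational specification of division}, Theoret. Comput. Sci. 410 (2009).

\bibitem[BT87]{BT87} J.~A.~Bergstra and J.~V.~Tucker, \emph{Algebraic specifications of computable and semicomputable data types}, Theoret. Comput. Sci. 50 (1987).

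\bibitem[BT06]{BT06} J.~A.~Bergstra and J.~V.~Tucker, \emph{Elementary algebraic specifications of the rational complex numbers}, Algebra, Meaning, and Computation, LNCS 4060, Springer, 2006.

\bibitem[BT07]{BT07} J.~A.~Bergstra and J.~V.~Tucker, \emph{The rational numbers as an abstract data type}, J. ACM 54 (2007).

\bibitem[Den78]{Den78} J.~Denef, \emph{The Diophantine problem for polynomial rings and fields of rational functions}, Trans. Amer. Math. Soc. 242 (1978).

\bibitem[FJ08]{FJ08} M.~D.~Fried and M.~Jarden, \emph{Field Arithmetic}, 3rd ed., Springer, 2008.

\bibitem[KP24]{KP24} P.~Koymans and C.~Pagano, \emph{Hilbert's tenth problem via additive combinatorics}, arXiv:2412.01768, 2024.

\bibitem[Lam05]{Lam05} T.~Y.~Lam, \emph{Introduction to Quadratic Forms over Fields}, Amer. Math. Soc., 2005.

\bibitem[LN59]{LN59} S.~Lang and A.~N\'eron, \emph{Rational points of abelian varieties over function fields}, Amer. J. Math. 81 (1959).

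\bibitem[Mat93]{Mat93} Yu.~V.~Matiyasevich, \emph{Hilbert's Tenth Problem}, MIT Press, 1993.

\bibitem[MB05]{MB05} L.~Moret-Bailly, \emph{Elliptic curves and Hilbert's tenth problem for algebraic function fields over real and $p$-adic fields}, J. reine angew. Math. 587 (2005).

\bibitem[OVV07]{OVV07} D.~Orlov, A.~Vishik and V.~Voevodsky, \emph{An exact sequence for $K^M_*/2$ with applications to quadratic forms}, Ann. of Math. 165 (2007).

\bibitem[Poo07]{Poo07} B.~Poonen, \emph{Uniform first-order definitions in finitely generated fields}, Duke Math. J. 138 (2007).

\bibitem[Pop02]{Pop02} F.~Pop, \emph{Elementary equivalence versus isomorphism}, Invent. Math. 150 (2002).

\bibitem[Pou71]{Pou71} Y.~Pourchet, \emph{Sur la repr\'esentation en somme de carr\'es des polyn\^omes \`a une ind\'etermin\'ee sur un corps de nombres alg\'ebriques}, Acta Arith. 19 (1971).

\bibitem[Ser97]{Ser97} J.-P.~Serre, \emph{Galois Cohomology}, Springer, 1997.

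\bibitem[ST68]{ST68} J.-P.~Serre and J.~Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. 88 (1968).

\bibitem[Sil09]{Sil09} J.~H.~Silverman, \emph{The Arithmetic of Elliptic Curves}, 2nd ed., Springer, 2009.

\bibitem[Voe03]{Voe03} V.~Voevodsky, \emph{Motivic cohomology with $\mathbb{Z}/2$-coefficients}, Publ. Math. IH\'ES 98 (2003).

\end{thebibliography}

\end{document}
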